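\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\bbi}{\mathbf{i}}
\newcommand{\bbk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Real}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}


\begin{document}

\title[Binary dihedral representations of tangles]{Traceless binary dihedral representations of 2-stranded tangles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fukumoto, Kirk and Pinz\'on-Caicedo showed that the traceless binary dihedral $SU(2)$ representations of a 2-stranded tangle in a $\ZZ/2$ homology ball form, up to conjugacy, an arc and a collection of circles, all of which map linearly to the pillowcase. We give a short, self-contained proof. Conjugacy is settled by taking real parts, and the homology of the 2-fold branched cover is found by counting abelian representations.
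\end{abstract}

\maketitle

\section{Introduction}

In \cite{HHK}, Hedden, Herald and Kirk described generators for the reduced singular instanton complex of a knot by cutting the knot along a Conway sphere and intersecting two curves in the pillowcase. This leads one to study, for a 2-stranded tangle $T_0$ in a $\ZZ/2$ homology ball $Y_0$, the traceless $SU(2)$ character variety $R(Y_0,T_0)$ together with its restriction map
\[
R(Y_0,T_0)\to R(S^2,\{a,b,c,d\}).
\]
Fukumoto, Kirk and Pinz\'on-Caicedo \cite[Theorem 3.2]{FKP} determined this map on the binary dihedral locus $R^{tbd}(Y_0,T_0)$, in terms of the homology $H=H_1(\tilde Y_0)$ of the 2-fold branched cover. Their result is used, for example, in \cite[Section 8]{HHK2} and \cite{Smith}. The purpose of this article is to simplify its proof.

Two steps account for most of the work in \cite{FKP}. First, $H$ is computed by closing the tangle to a knot and combining a lemma of Casson and Gordon with Dehn filling, Poincar\'e duality and the transfer. Later, conjugacy is decided by a case analysis of the intersections of the binary dihedral group with its conjugates, and the hardest case relies on the computation of $H$.

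We proceed in the opposite order. The representations can be classified without knowing $H$, since the real part of a representation determines the associated character of $H$ up to inversion. The classification then does most of the computation of $H$. Indeed, characters $H\to\{\pm1\}$ give abelian representations, of which there are only two, while $H$ is infinite because $\tilde Y_0$ has Euler characteristic zero. So $H$ has rank one and no 2-torsion. Of the tools listed above only the transfer remains, and there are no cases.

The correspondence between representations and characters is itself not new. Formula \eqref{rho} below is, in different notation, the one in \cite{FKP}, and the same twist by an abelian representation appears in \cite[Section 3]{Kirk}. For knots the subject goes back to Klassen \cite[Theorem 10]{Klassen}; see \cite{BF} for the classification of metabelian representations in higher rank. That the arc ends at the two abelian representations is noted in \cite[Section 8]{HHK2}, and comparing traces is a standard device of character theory. What is offered here is the shorter route through these ideas.

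\medskip

The article is organized as follows. Section \ref{sec2} fixes notation. Section \ref{sec3} proves the theorem of \cite{FKP}, which we state here in brief. We write $A_-$ for the group of torsion classes in $H$ negated by the covering involution, and $h$ for a generator of $H^1(\tilde Y_0)\cong\ZZ$.

\medskip

\noindent{\bf Theorem \ref{main}.} {\em The components of $R^{tbd}(Y_0,T_0)$ are an arc and $(|A_-|-1)/2$ circles. In the pillowcase coordinates $(\gamma,\theta)$, the restriction map is
\[
t\mapsto t\,\big(h(ba),\ h(ba)-h(bc^{-1})\big)
\]
on the arc $0\le t\le\pi$, and is an explicit translate of this map on each circle $t\in\RR/2\pi\ZZ$.}

\medskip

\noindent Section \ref{sec4} comments on the hypotheses and on tangles with more strands.

\section{Representations of tangles}\label{sec2}

We regard $SU(2)$ as the group of unit quaternions and put $S^1=\{e^{x\bbk}\mid x\in\RR\}$, with $\log e^{x\bbk}=x\in\RR/2\pi\ZZ$. The {\em binary dihedral group} is $B=S^1\cup S^1\bbi$. Note that $\bbi z=z^{-1}\bbi$ for $z\in S^1$, and that every element of $S^1\bbi$ has square $-1$.

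Let $Y_0$ be a compact 3-manifold with boundary $S^2$ and the $\ZZ/2$ homology of a point. Let $T_0\subset Y_0$ consist of two disjoint properly embedded oriented arcs, one with ends $a,c$ and the other with ends $b,d$. Following \cite{FKP}, the same letters denote positively oriented meridians with
\[
\pi_1(S^2\setminus\{a,b,c,d\})=\langle a,b,c,d\mid ba=cd\rangle,
\]
and also their images in $G=\pi_1(Y_0\setminus T_0)$. In $G$, the element $c$ is conjugate to $a$, and $d$ to $b$.

The space $R(Y_0,T_0)$ consists of the conjugacy classes of representations $G\to SU(2)$ under which meridians have real part zero. It is Hausdorff, being the quotient of a compact Hausdorff space by a compact group. A representation is {\em traceless binary dihedral} if it maps $G$ into $B$ and every meridian into $S^1\bbi$. The classes of these representations form the subspace $R^{tbd}(Y_0,T_0)$.

The {\em pillowcase} $R(S^2,\{a,b,c,d\})$ is defined in the same way as $R(Y_0,T_0)$. We use the coordinates $(\gamma,\theta)\in(\RR/2\pi\ZZ)^2/\pm1$ of \cite[Proposition 3.1]{HHK}, in which $(\gamma,\theta)$ is the class of
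\begin{equation}\label{pillow}
a\mapsto\bbi,\qquad b\mapsto e^{\gamma\bbk}\bbi,\qquad c\mapsto e^{\theta\bbk}\bbi .
\end{equation}

\subsection{Abelian representations}
The reduced integral homology of $Y_0$ is finite of odd order. So if $C$ is cyclic of order 2 or 4, then $H^1(Y_0;C)=H^2(Y_0;C)=0$. The exact sequence of the pair and excision give $H^1(Y_0\setminus T_0;C)\cong H^2(Y_0,Y_0\setminus T_0;C)\cong C\times C$. In other words,
\begin{equation}\label{ab}
\Hom(G,C)\to C\times C,\quad \varphi\mapsto(\varphi(a),\varphi(b)),\quad\text{is a bijection.}
\end{equation}
In particular there is a unique homomorphism
\[
\rho_0:G\to\{\pm1,\pm\bbi\}\quad\text{with}\quad\rho_0(a)=\rho_0(b)=\bbi .
\]

\section{Traceless binary dihedral representations}\label{sec3}

\subsection{The 2-fold branched cover and its characters}
The subgroup $G_0=\rho_0^{-1}\{\pm1\}$ has index two in $G$ and contains no meridian. It defines the 2-fold cover $\tilde Y_0\to Y_0$ branched over $T_0$. The meridians of the two branch arcs in $\tilde Y_0$ are $a^2$ and $b^2$, so $H=H_1(\tilde Y_0)$ is the abelianization of $G_0$ modulo $a^2$ and $b^2$. Write $[g]\in H$ for the class of $g\in G_0$. The covering involution acts by $\tau[g]=[aga^{-1}]$. Homomorphisms defined on $H$ will also be evaluated on elements of $G_0$.

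Consider the compact group
\[
X=\{\ell\in\Hom(H,S^1)\mid \ell\circ\tau=\ell^{-1}\}=\Hom\big(H/(1+\tau)H,\,S^1\big).
\]
For $\ell\in X$ define $\rho_\ell:G\to B$ by
\begin{equation}\label{rho}
\rho_\ell(ga^u)=\ell(g)\,\rho_0(ga^u),\qquad g\in G_0,\ u\in\ZZ .
\end{equation}
This is well defined because $\ell(a^2)=1$. Clearly $\rho_\ell$ determines $\ell$.

\begin{prop}\label{param}
Each $\rho_\ell$ is a traceless binary dihedral representation, and $\ell\mapsto\rho_\ell$ induces a homeomorphism $X/(\ell\sim\ell^{-1})\to R^{tbd}(Y_0,T_0)$.
\end{prop}

\begin{proof}
Let $x=ga^u$ and $y=g'a^v$ with $g,g'\in G_0$. Then $xy=(g\,a^ug'a^{-u})a^{u+v}$ and $\rho_0(x)=\pm\bbi^u$, so
\[
\rho_\ell(xy)=\ell(g)\,\ell(g')^{(-1)^u}\rho_0(x)\rho_0(y)=\ell(g)\rho_0(x)\,\ell(g')\rho_0(y)=\rho_\ell(x)\rho_\ell(y).
\]
Thus $\rho_\ell$ is a representation, and by \eqref{rho} it takes meridians into $S^1\bbi$.

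Conversely, let $\rho$ be traceless binary dihedral. After conjugating by an element of $S^1$ we have $\rho(a)=\bbi$. By \eqref{ab}, $\rho$ and $\rho_0$ induce the same map $G\to B/S^1$, so $\ell=\rho\rho_0^{-1}$ is a homomorphism $G_0\to S^1$. It kills $a^2$ and $b^2$, on which $\rho$ and $\rho_0$ both equal $-1$, and $\ell(aga^{-1})=\bbi\,\ell(g)\,\bbi^{-1}=\ell(g)^{-1}$. Hence $\ell\in X$ and $\rho=\rho_\ell$.

Conjugation by $\bbi$ takes $\rho_\ell$ to $\rho_{\ell^{-1}}$. On the other hand, if $\rho_\ell$ and $\rho_m$ are conjugate, then comparing their real parts on $G_0$ gives $\Real\ell=\Real m$. So $m(x)=\ell(x)^{\pm1}$ for each $x\in H$; that is,
\[
H=\ker(m\ell^{-1})\cup\ker(m\ell).
\]
No group is the union of two proper subgroups, so $m=\ell$ or $m=\ell^{-1}$.

The induced map is therefore a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism.
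\end{proof}

\subsection{The homology of the branched cover}
Let $A$ be the torsion subgroup of $H$, and let $A_\pm=\{x\in A\mid\tau x=\pm x\}$.

\begin{lem}\label{hom}
The group $H$ has rank one, $A=A_+\oplus A_-$ has odd order, and $(1+\tau)H=A_+$.
\end{lem}

\begin{proof}
The transfer, which assigns to a 1-cycle in $Y_0\setminus T_0$ its full preimage, gives a homomorphism $H_1(Y_0\setminus T_0)\to H$. It sends $a$ and $b$ to $[a^2]=0$ and $[b^2]=0$, so it factors through $H_1(Y_0)$. It sends $g\in G_0$ to $(1+\tau)[g]$. Hence $(1+\tau)H$ is finite of odd order.

Consequently every homomorphism $\ell:H\to\{\pm1\}$ lies in $X$. The representation $\rho_\ell$ then has values in $\{\pm1,\pm\bbi\}$, with $\rho_\ell(a)=\bbi$ and $\rho_\ell(b)=\pm\bbi$. By \eqref{ab} there are only two such representations, so $|H/2H|\le2$. But
\[
1-b_1(\tilde Y_0)+b_2(\tilde Y_0)=\chi(\tilde Y_0)=2\chi(Y_0)-\chi(T_0)=0,
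\]
so $H$ has rank at least one. It follows that the rank is one and that $|A|$ is odd.

Since 2 is invertible on $A$, we have $A=A_+\oplus A_-$ and $A_+=(1+\tau)A_+\subset(1+\tau)H$. The reverse inclusion holds because $(1+\tau)H$ is finite and fixed pointwise by $\tau$.
\end{proof}

\subsection{The components and their images in the pillowcase}
Fix a generator $h$ of $H^1(\tilde Y_0)=\Hom(H,\ZZ)\cong\ZZ$, and let $n=|A_-|$.

\begin{thm}[{\cite[Theorem 3.2]{FKP}}]\label{main}
The path components of $R^{tbd}(Y_0,T_0)$ correspond to the characters $\lambda\in\Hom(A_-,S^1)$ taken up to inversion. The trivial character gives an arc, the others give $\frac{n-1}2$ circles, and $R^{tbd}(Y_0,T_0)$ is homeomorphic to the disjoint union of these.

On the arc, parametrized by $t\in[0,\pi]$, restriction to the pillowcase is
\[
(\gamma,\theta)=\big(h(ba)\,t,\ (h(ba)-h(bc^{-1}))\,t\big).
\]
On the circle of $\lambda\neq1$, parametrized by $t\in\RR/2\pi\ZZ$, it is
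\[
(\gamma,\theta)=\big(h(ba)\,t,\ (h(ba)-h(bc^{-1}))\,t\big)-\big(\log\ell(a^{-1}b),\ \log\ell(a^{-1}c)\big).
\]
Here $\ell$ is any extension of $\lambda$ to $H/A_+$; its choice fixes the point $t=0$.
\end{thm}

\begin{proof}
By Lemma \ref{hom}, $H/(1+\tau)H=H/A_+\cong\ZZ\oplus A_-$, with $h$ the projection to $\ZZ$. So $X$ is a disjoint union of $n$ circles, one for each $\lambda\in\Hom(A_-,S^1)$. If $\ell\in X$ extends $\lambda$, the circle of $\lambda$ consists of the characters
\[
\ell_t(x)=e^{th(x)\bbk}\,\ell(x),\qquad t\in\RR/2\pi\ZZ .
\]
Inversion carries the circle of $\lambda$ to that of $\lambda^{-1}$. Since $n$ is odd, this is a different circle unless $\lambda=1$. For $\lambda=1$ take $\ell=1$; inversion is then $t\mapsto-t$, with quotient $[0,\pi]$. Proposition \ref{param} now gives the first assertions.

By \eqref{rho}, the representation $\rho_{\ell_t}$ sends $a,b,c$ to $\bbi$, $\ell_t(ba^{-1})\bbi$, $\ell_t(ca^{-1})\bbi$. Comparing with \eqref{pillow},
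\[
\gamma=h(ba^{-1})\,t+\log\ell(ba^{-1}),\qquad \theta=h(ca^{-1})\,t+\log\ell(ca^{-1}).
\]
In $H$ we have $[ba^{-1}]=[ba]$ and $[ca^{-1}]=[ba]-[bc^{-1}]$, because $[a^2]=0$. Finally $\ell\circ\tau=\ell^{-1}$ gives $\ell(ba^{-1})=\ell(a^{-1}b)^{-1}$ and $\ell(ca^{-1})=\ell(a^{-1}c)^{-1}$. Substituting yields both formulas.
\end{proof}

The two representations counted in Lemma \ref{hom} are the ends of the arc. They map to the corners $(0,0)$ and $(\pi,0)$ of the pillowcase, so $h(ba)$ and $h(bc^{-1})$ are both odd.

\section{Remarks and generalization}\label{sec4}

In \cite{FKP} the role of $\rho_0$ is played by $\bbi^{\alpha}$, where $\alpha:G\to\ZZ$ takes each oriented meridian to $1$. Such an $\alpha$ exists when $Y_0$ is an integral homology ball, but not for every tangle in a $\ZZ/2$ homology ball. For example, let $Y_0$ be the lens space $L(3,1)$ with a small ball removed around a point on the core of a Heegaard solid torus. Take the rest of that core as the first strand, and a small boundary-parallel arc as the second. Then $a$ is divisible by 3 in $H_1(Y_0\setminus T_0)$. This does not affect the theorem: only a homomorphism to $\ZZ/4$ is needed, and \eqref{ab} always supplies one.

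The description of the components extends to a tangle consisting of any number $k\ge1$ of arcs. In \eqref{ab} one replaces $C\times C$ by $C^k$, and Proposition \ref{param} holds with one meridian chosen for each strand. In Lemma \ref{hom} the count gives $|H/2H|\le2^{k-1}$, while $\chi(\tilde Y_0)=2-k$ shows that $H$ has rank at least $k-1$. Hence $H\cong\ZZ^{k-1}\oplus A$ with $|A|$ odd, and again $(1+\tau)H=A_+$. Thus $R^{tbd}(Y_0,T_0)$ is the disjoint union of the quotient of $(S^1)^{k-1}$ by inversion and $\frac{n-1}2$ copies of $(S^1)^{k-1}$. The analogous description for the $2k$-punctured sphere is in \cite[Theorem 2]{Kirk}.

\end{document}
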